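\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\on}{\ \big/\ }
\renewcommand{\arraystretch}{1.3}

\title[Reducibility walls and socle filtrations]
{Reducibility walls and the socle filtrations of principal series
of $SL(3,\R)$ and $Sp(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

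\subjclass[2020]{Primary 22E46}
\keywords{principal series, socle filtration, Langlands classification,
reducibility wall}

\begin{document}

\begin{abstract}
Hashimoto, Taniguchi and Yamanaka found the socle filtrations of the minimal
principal series of $SL(3,\R)$ and $Sp(2,\R)$ with nonsingular integral
infinitesimal character by explicit computation on $K$-types.
We give a short proof of all their filtrations. It shows that the position of
a composition factor is obtained by counting reducibility walls.
Besides the known composition factors, it uses only induction in stages from
$SL(2,\R)$ and the Langlands classification.
\end{abstract}

\maketitle

\section{Introduction}

The character of a representation tells us which irreducible modules occur in
it, but not how they are put together. For the standard modules of a real
reductive group, the first question is answered by the Kazhdan--Lusztig--Vogan
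(KLV) algorithm \cite{V-IC3}. The second is measured by the socle filtration
$0=V_0\subset V_1\subset\cdots$ of a module $V$, in which the $k$-th
\emph{floor} $V_k/V_{k-1}$ is the largest semisimple submodule of $V/V_{k-1}$.

Collingwood \cite{C} treated the groups of real rank one.
For $Sp(2,\R)$, Mui\'c \cite{Muic} used intertwining operators to decompose
the generalized and degenerate principal series, and Zhang \cite{Z} computed
intertwining operators on $K$-types.
Hashimoto, Taniguchi and Yamanaka \cite{HTY} determined the socle filtration
of every minimal principal series of $SL(3,\R)$ and $Sp(2,\R)$ with
nonsingular integral infinitesimal character. They solve, for each irreducible
module, equations given by shift operators of $K$-types. They then order the
floors by further shift operator computations and Vogan's parity theorem for
$\mathrm{Ext}^1$. We know of no other complete proof. The related problem for
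standard Whittaker modules is studied in \cite{T}.

The purpose of this paper is to derive all the filtrations of \cite{HTY} from
one rule. Fix the inducing character and vary the minimal parabolic subgroup,
so that the principal series $I_C$ are indexed by the Weyl chambers $C$.
When $C$ crosses a wall, either $I_C$ does not change, or a submodule and the
corresponding quotient exchange places. So each reducibility wall divides the
composition factors into a lower and an upper part. Let $d_C(\pi)$ be the
number of these walls for which $\pi$ is in the lower part, as seen from $C$.
We show that
\begin{equation}\label{eq:rule}
\pi \text{ lies in floor number }\ 1+\max d_C-d_C(\pi)\ \text{ of } I_C .
\end{equation}
The reason is that the relative position of two factors can change only at a
wall which puts them in different parts. Hence the non-split extensions which
the Langlands classification exhibits in a few chambers persist in the others.
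For $Sp(2,\R)$ we first adjoin one outer automorphism, which makes every
principal series multiplicity free.

As in \cite{HTY}, the composition factors of the standard modules
(Theorems~\ref{thm:KLV-SL} and \ref{thm:KLV-Sp}) are taken as known. They are
identities of characters. We use no result proved in \cite{HTY}, and we need
no $K$-spectra, shift operators, parity theorem or reduction to a special
infinitesimal character.

Several ideas come from earlier work. The exact sequences attached to a wall
underlie the factorization of intertwining operators \cite{Sch} and the work
of Speh and Vogan \cite{SV}; they are also used in \cite{Muic}.
Sorting composition factors by reducibility walls is modelled on Rodier's
theorem for regular principal series of $p$-adic groups \cite{R} (see also
\cite{Luo}). The count $d_C$ is of the kind found in Jantzen sum formulas and
weight filtrations \cite{AL,CC}, although we use neither.
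The outer automorphism is the one behind the horizontal symmetry of \cite{HTY}.

Section~\ref{sec:Langlands} collects the standard facts that we need.
In Section~\ref{sec:walls} we prove \eqref{eq:rule} under three conditions.
They are checked for $SL(3,\R)$ in Sections~\ref{sec:irr-SL} and
\ref{sec:socle-SL}, and for $Sp(2,\R)$ in Sections~\ref{sec:irr-Sp} and
\ref{sec:socle-Sp}. The main results are Theorems~\ref{thm:SL} and
\ref{thm:Sp}.

We close this section with notation. Let $G$ be $SL(3,\R)$ or
$Sp(2,\R)\subset GL(4,\R)$, and let $K$ be its subgroup of orthogonal matrices.
Modules are Harish-Chandra modules of finite length, and $\Ind$ is normalized
induction. Let $MAN$ be a minimal parabolic subgroup with $MA$ diagonal.
Let $\lie a_0$ be the Lie algebra of $A$, $\Sigma^+$ the set of roots of $N$,
and $W$ the Weyl group. Put
$I(\sigma,\nu)=\Ind_{MAN}^G(\sigma\otimes e^\nu\otimes1)$.
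Fix $\Lambda\in\lie a_0^*$ with
$\langle\Lambda,\beta^\vee\rangle\in\Z_{>0}$ for all $\beta\in\Sigma^+$.
The principal series with infinitesimal character $\Lambda$ are the modules
$I(w\sigma,w\Lambda)$, where $\sigma\in\widehat M$ and $w\in W$.
Note that $\nu=w\Lambda$ determines $w$.

We number the standard modules as in \cite{HTY}, writing $X_k$ for their
$X(\gamma_k)$ and $\ov k$ for its Langlands subquotient.
The expression $U_3\on U_2\on U_1$ describes a module whose $k$-th floor is
$U_k$. Thus \emph{the socle is written on the right}.
The symmetric difference of sets is denoted by $\sd$.

\section{Principal series and the Langlands classification}
\label{sec:Langlands}

\subsection{An extension of $G$}\label{sub:ext}

For $G=SL(3,\R)$ put $\wt G=G$ and $\wt M=M$. For $G=Sp(2,\R)$ put
\[
x=\diag(1,1,-1,-1),\qquad \wt G=G\rtimes\langle x\rangle,\qquad
\wt M=M\times\langle x\rangle ,
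\]
and extend each $\sigma\in\widehat M$ to $\wt M$ by $\sigma(x)=1$.
Since $\wt G\times\R_{>0}$ is the group of symplectic similitudes,
the standard theory applies to $\wt G$. Parabolic induction commutes with
restriction to $G$, because $\wt G=G\wt M$.

We recall Clifford theory for this extension of index two.
Let $\chi$ be the non-trivial character of $\wt G/G$.
If $x$ exchanges two irreducible $G$-modules, their sum is the restriction of
a unique irreducible $\wt G$-module. An irreducible $G$-module whose class is
fixed by $x$ has exactly two extensions, and tensoring with $\chi$ exchanges
them. A $\wt G$-module is semisimple if and only if its restriction is, and
its $G$-socle is stable under $x$.
So \emph{the socle filtrations over $G$ and over $\wt G$ coincide},
and we may work with $\wt G$.

\subsection{Chambers and walls}

Fix $\sigma$. For a Weyl chamber $C$ in the plane $\lie a_0$, let
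$P_C\supset\wt MA$ be the minimal parabolic subgroup whose roots are positive
on $C$, and put
\[
I_C=\Ind_{P_C}^{\wt G}(\sigma\otimes e^\Lambda\otimes1).
\]
Let $C_0$ be the dominant chamber. For $C=w^{-1}C_0$, conjugation by $w$ gives
$I_C|_G\simeq I(w\sigma,w\Lambda)$, and a root $\beta\in\Sigma^+$ is negative
on $C$ exactly when $w\beta<0$.

The \emph{wall} of $\beta\in\Sigma^+$ is the line
$\beta^\perp=\ker\beta\subset\lie a_0$. Its centralizer $L_\beta\subset\wt G$
is generated by $\wt MA$ and the copy of $SL(2,\R)$ attached to $\beta$.
Let $J_\beta^\pm$ be the principal series of $L_\beta$ induced from
$\sigma\otimes e^\Lambda$, with $\pm\beta$ as the positive root.
Put $n_\beta=\langle\Lambda,\beta^\vee\rangle$ and
$m_\beta=\beta^\vee(-1)\in M$, and define the set of \emph{reducibility roots}
\[
R=\{\beta\in\Sigma^+\mid \sigma(m_\beta)=(-1)^{n_\beta+1}\}.
\]
The following is the representation theory of $SL(2,\R)$; see
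\cite[Chapter~1]{V-Green} and \cite{SV}.
If $\beta\notin R$, then $J_\beta^+\simeq J_\beta^-$.
If $\beta\in R$, then $J_\beta^+$ has a submodule $\delta_\beta$ with finite
dimensional quotient $\varphi_\beta$, and $J_\beta^-$ has the submodule
$\varphi_\beta$ with quotient $\delta_\beta$.
On $SL(2,\R)$, the module $\delta_\beta$ is the sum of the two discrete series
with minimal $SO(2)$-types $\pm(n_\beta+1)$. They are exchanged by any
$m\in\wt M$ with $\beta(m)=-1$. Such an $m$ always exists; for the long roots
of $Sp(2,\R)$ take $m=x$. Hence $\delta_\beta$ is irreducible.

A ray $\ell\subset\beta^\perp$ defines a parabolic subgroup $P_\ell$ with Levi
factor $L_\beta$, whose unipotent radical has the roots positive on $\ell$.
For $\beta\in R$ put $D_\ell=\Ind_{P_\ell}^{\wt G}\delta_\beta$ and
$F_\ell=\Ind_{P_\ell}^{\wt G}\varphi_\beta$.

\begin{lemma}\label{lem:rank one}
Let $C_+$ and $C_-$ be the chambers adjacent to a ray
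$\ell\subset\beta^\perp$, with $\pm\beta>0$ on $C_\pm$.
If $\beta\notin R$, then $I_{C_+}\simeq I_{C_-}$.
If $\beta\in R$, there are exact sequences
\[
0\to D_\ell\to I_{C_+}\to F_\ell\to0,\qquad
0\to F_\ell\to I_{C_-}\to D_\ell\to0 .
\]
\end{lemma}

\begin{proof}
Induction in stages gives $I_{C_\pm}\simeq\Ind_{P_\ell}^{\wt G}J_\beta^\pm$,
and induction is exact.
\end{proof}

In particular all the $I_C$ have the same composition factors.
So do $D_\ell$ and $D_{-\ell}$, since an induced character depends only on the
Levi factor and the inducing module. We write $D_\beta$ for their common class
in the Grothendieck group.
We use the Langlands classification (\cite{L}, \cite[Chapter~IV]{BW}) in the
following form.

\begin{theorem}[Langlands]\label{thm:Langlands}
\leavevmode
\begin{enumerate}
\item $I_{C_0}$ has a unique irreducible quotient $Q$, which is also the unique
irreducible submodule of $I_{-C_0}$.
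\item Let $\beta\in R$, and suppose that $\Lambda>0$ on the ray
$\ell\subset\beta^\perp$. Then $D_\ell$ has a unique irreducible quotient
$Q_\beta$, which is also the unique irreducible submodule of $D_{-\ell}$.
\end{enumerate}
\end{theorem}

\section{Counting walls}\label{sec:walls}

\subsection{Multiplicity free modules}

Let $V$ be a module whose composition factors all have multiplicity one.
For distinct factors $\pi,\pi'$, write $\pi\succ\pi'$ \emph{in $V$} if every
submodule which has $\pi$ as a factor also has $\pi'$ as a factor.

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item $\succ$ is a strict partial order. The order of a submodule or a quotient
of $V$ is the restriction of the order of $V$.
\item A unique irreducible quotient of $V$ is the greatest element, and a
unique irreducible submodule is the least element.
\item The floor number of $\pi$ is the largest $k$ for which there is a chain
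$\pi=\pi_1\succ\cdots\succ\pi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A common factor of two submodules occurs in their intersection, since
otherwise it would occur twice in their sum. So there is a smallest submodule
$V_\pi$ in which $\pi$ occurs, and $\pi\succ\pi'$ means that $\pi'\neq\pi$
occurs in $V_\pi$. By minimality, $\pi$ is the only irreducible quotient of
$V_\pi$. Hence $\pi\succ\pi'\succ\pi$, which would give $V_\pi=V_{\pi'}$, is
impossible, and $\succ$ is a strict order. The assertion on submodules is
clear. That on quotients holds because a factor of $V/U$ occurs in a submodule
of $V$ exactly when it occurs in the image of that submodule.

If $\pi$ is the only irreducible quotient of $V$, then $V/V_\pi$ has none, so
$V_\pi=V$. A unique irreducible submodule lies in every non-zero submodule.
This proves (2). Finally, the socle consists of the minimal elements, so (3)
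follows from (1) by induction.
\end{proof}

\subsection{Comparison of chambers}

For the rest of this section \emph{we assume that the $I_C$ are multiplicity
free and that $|R|\le3$}. For a composition factor $\pi$ and a chamber $C$, put
\begin{align*}
S(\pi)&=\{\beta\in R\mid\pi\text{ occurs in }D_\beta\},&
S(C)&=\{\beta\in R\mid\beta<0\text{ on }C\},\\
S_C(\pi)&=S(\pi)\sd S(C),& d_C(\pi)&=|S_C(\pi)|.
\end{align*}
If $\beta\in R$ and $C$ is adjacent to a ray of $\beta^\perp$, then
$\beta\in S_C(\pi)$ says exactly that $\pi$ occurs in the submodule of $I_C$
given by Lemma~\ref{lem:rank one}. The next lemma is the key step.

\begin{lemma}\label{lem:key}
Suppose that $\pi\succ\pi'$ in $I_C$. Put $T=S(\pi)\sd S(\pi')$, and let
$\Omega$ be the component of
$\lie a_0\setminus\bigcup_{\beta\in T}\beta^\perp$ which contains $C$.
\begin{enumerate}
\item $\pi\succ\pi'$ in $I_{C'}$ for every chamber $C'\subset\Omega$.
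\item If $T\neq\emptyset$, then $d_C(\pi)<d_C(\pi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We can pass from $C$ to $C'$ by crossing only rays
$\ell\subset\beta^\perp$ with $\beta\notin T$. If $\beta\notin R$, the module
does not change. If $\beta\in R\setminus T$, then $\pi$ and $\pi'$ both occur
in $D_\ell$ or both occur in $F_\ell$. On either side of $\ell$, each of these
modules is a submodule or a quotient of the principal series. So the relation
is preserved, by Lemma~\ref{lem:order}(1).

(2) The difference $d_C(\pi')-d_C(\pi)$ is a sum of one term $\pm1$ for each
$\beta\in T$, and the term is $+1$ when $\beta\in S_C(\pi')$.
Suppose that $\beta^\perp$ contains a boundary ray of $\Omega$, and let
$C'\subset\Omega$ be the chamber adjacent to this ray. The submodule of
$I_{C'}$ given by Lemma~\ref{lem:rank one} contains exactly one of $\pi$ and
$\pi'$. By (1) it is $\pi'$, so $\beta\in S_{C'}(\pi')$.
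As $\beta$ has the same sign on $C$ and $C'$, its term is $+1$.
If $|T|=1$, this is the only term. If $|T|$ is $2$ or $3$, then $\Omega$ is a
sector bounded by two different walls. So two terms are $+1$, and there is at
most one other.
\end{proof}

Call $\pi$ and $\pi'$ \emph{linked} if $\pi\succ\pi'$ in some $I_C$ and
$\pi'\succ\pi$ in another. Call them \emph{neighbours} if $S(\pi)$ and
$S(\pi')$ differ by exactly one root.

\begin{corollary}\label{cor:linked}
\leavevmode
\begin{enumerate}
\item $Q$ is linked to every other factor, and $Q_\beta$ is linked to every
other factor of $D_\beta$.
\item If $\pi$ and $\pi'$ are linked, then $S(\pi)\neq S(\pi')$.
\item If $\pi$ and $\pi'$ are linked neighbours and $d_C(\pi)<d_C(\pi')$, then
$\pi\succ\pi'$ in $I_C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Theorem~\ref{thm:Langlands} and Lemmas~\ref{lem:rank one} and
\ref{lem:order}. For linked factors, Lemma~\ref{lem:key}(1) shows that each of
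the two opposite relations holds throughout some component $\Omega$.
So there are at least two components, which proves (2). For neighbours there
are exactly two, so $\pi$ and $\pi'$ are comparable in every $I_C$.
Lemma~\ref{lem:key}(2) gives the direction.
\end{proof}

\subsection{The floors}

Divide $R$ into two ordered lists of at most two roots each; one list may be
empty. The unions of an initial segment of the first list and an initial
segment of the second form a family of subsets of $R$, which we call a
\emph{grid}. For instance, the grid $(a,b\,;c)$ consists of
$\emptyset$, $\{a\}$, $\{a,b\}$, $\{c\}$, $\{a,c\}$ and $\{a,b,c\}$.

\begin{proposition}\label{prop:floors}
Assume that
\begin{enumerate}
\item[(A)] the sets $S(\pi)$ form a grid, repetitions being allowed;
\item[(B)] any two neighbours are linked;
\item[(C)] distinct factors with the same set $S(\pi)$ are incomparable in
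every $I_C$.
\end{enumerate}
Then \eqref{eq:rule} holds for every $C$. In other words, the floors of $I_C$
are the level sets of $d_C$, with the largest value in the socle.
\end{proposition}

\begin{proof}
By (C) and Lemma~\ref{lem:key}(2), $d_C$ increases strictly along a descending
chain. So the floor number of $\pi$ is at most $1+\max d_C-d_C(\pi)$.

By (A), $d_C$ is a sum of two functions, one for each list. Each is defined on
a path with at most three vertices, and changes by $\pm1$ along each edge.
A local maximum of such a function is a global maximum. Hence, if $d_C(\pi)$
is not maximal, $\pi$ has a neighbour $\pi'$ with $d_C(\pi')=d_C(\pi)+1$.
By (B) and Corollary~\ref{cor:linked}(3), $\pi\succ\pi'$.
Repeating this step produces a chain with $1+\max d_C-d_C(\pi)$ terms.
\end{proof}

\section{Irreducible modules of $SL(3,\R)$}\label{sec:irr-SL}

Let $G=SL(3,\R)$. Write $f_1,f_2,f_3$ for the coordinates on $\lie a_0$, and
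put $\alpha_{pq}=f_p-f_q$ and $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$.
Let $\sigma_{i,j}\in\widehat M$ take the value $(-1)^i$ on
$m_{\alpha_{13}}=\diag(-1,1,-1)$ and $(-1)^j$ on
$m_{\alpha_{23}}=\diag(1,-1,-1)$. It then takes the value $(-1)^{i+j}$ on
$m_{\alpha_{12}}$. The four principal series $X_k=I(\sigma,\Lambda)$ and their
reducibility roots are
\[
\begin{array}{|c|c|c|}
\hline
k&\sigma&R\\\hline
3&\sigma_{\Lambda_1-\Lambda_3,\,\Lambda_2-\Lambda_3+1}&\alpha_{12},\ \alpha_{23}\\
4&\sigma_{\Lambda_1-\Lambda_3+1,\,\Lambda_2-\Lambda_3}&\alpha_{12},\ \alpha_{13}\\
5&\sigma_{\Lambda_1-\Lambda_3+1,\,\Lambda_2-\Lambda_3+1}&\alpha_{23},\ \alpha_{13}\\
0'&\sigma_{\Lambda_1-\Lambda_3,\,\Lambda_2-\Lambda_3}&\text{none}\\\hline
\end{array}
\]
Here $L_\beta\simeq GL(2,\R)$. A discrete series module of $GL(2,\R)$ is
determined by its infinitesimal character, so $\delta_\beta$ does not depend
on $\sigma$. The remaining standard modules are
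\[
X_0=D_{\alpha_{13}},\qquad X_1=D_{\alpha_{12}},\qquad X_2=D_{\alpha_{23}} .
\]
The KLV algorithm gives their composition factors.

\begin{theorem}[\cite{V-IC3}, \cite{Atlas}]\label{thm:KLV-SL}
The module $X_{0'}$ is irreducible, and in the Grothendieck group
\begin{align*}
X_0&=\ov0,& X_1&=\ov0+\ov1,& X_2&=\ov0+\ov2,\\
X_3&=\ov0+\ov1+\ov2+\ov3,& X_4&=\ov0+\ov1+\ov4,& X_5&=\ov0+\ov2+\ov5 .
\end{align*}
\end{theorem}

\section{The socle filtrations. $SL(3,\R)$ case}\label{sec:socle-SL}

We abbreviate $\nu=(\Lambda_p,\Lambda_q,\Lambda_r)$ to $pqr$.
The next theorem is the result of \cite[Section~11]{HTY}.

\begin{theorem}\label{thm:SL}
Let $X_k=I(\sigma,\Lambda)$, $k=3,4,5$. The socle filtration of
$I(w\sigma,\nu)$, $\nu=w\Lambda$, is given by the last column of the following
table, in which $C=w^{-1}C_0$.
\[
\begin{array}{|c|c|c|c|}
\hline
k&\nu&S(C)&\text{floors}\\\hline
3&123&\emptyset&\ov3\on\ov1\oplus\ov2\on\ov0\\
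&213,\ 231&\alpha_{12}&\ov1\on\ov0\oplus\ov3\on\ov2\\
&132,\ 312&\alpha_{23}&\ov2\on\ov0\oplus\ov3\on\ov1\\
&321&R&\ov0\on\ov1\oplus\ov2\on\ov3\\\hline
4&123,\ 132&\emptyset&\ov4\on\ov1\on\ov0\\
&213&\alpha_{12}&\ov1\on\ov0\oplus\ov4\\
&312&\alpha_{13}&\ov0\oplus\ov4\on\ov1\\
&231,\ 321&R&\ov0\on\ov1\on\ov4\\\hline
5&123,\ 213&\emptyset&\ov5\on\ov2\on\ov0\\
&132&\alpha_{23}&\ov2\on\ov0\oplus\ov5\\
&231&\alpha_{13}&\ov0\oplus\ov5\on\ov2\\
&312,\ 321&R&\ov0\on\ov2\on\ov5\\\hline
\end{array}
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:KLV-SL} the modules are multiplicity free, and the sets
$S(\pi)$ form the three grids below. Edges join neighbours, and $S(\pi)$ is the
set of roots on a shortest path from the upper left vertex to $\pi$.
\[
\xymatrix@R=16pt{
\ov3\ar@{-}[r]^{\alpha_{12}}\ar@{-}[d]_{\alpha_{23}}&\ov1\ar@{-}[d]^{\alpha_{23}}\\
\ov2\ar@{-}[r]_{\alpha_{12}}&\ov0}
\qquad
\xymatrix{\ov4\ar@{-}[r]^{\alpha_{12}}&\ov1\ar@{-}[r]^{\alpha_{13}}&\ov0}
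\qquad
\xymatrix{\ov5\ar@{-}[r]^{\alpha_{23}}&\ov2\ar@{-}[r]^{\alpha_{13}}&\ov0}
\]
So (A) holds and (C) is vacuous. Every edge either contains $Q=\ov k$, or joins
$Q_{\alpha_{12}}=\ov1$ or $Q_{\alpha_{23}}=\ov2$ to the factor $\ov0$ of the
corresponding $D_\beta$. Thus (B) follows from Corollary~\ref{cor:linked}(1),
and Proposition~\ref{prop:floors} applies.

A root $\alpha_{pq}\in R$ is in $S(C)$ exactly when $\Lambda_q$ precedes
$\Lambda_p$ in $\nu$. This gives the third column. The last column lists the
factors by increasing $|S(\pi)\sd S(C)|$.
\end{proof}

\section{Irreducible modules of $Sp(2,\R)$}\label{sec:irr-Sp}

Let $G=Sp(2,\R)$ and $\Lambda=\Lambda_1f_1+\Lambda_2f_2$, where
$\Lambda_1>\Lambda_2>0$ are integers. The positive roots are $2f_1$, $2f_2$ and
$\alpha_\pm=f_1\pm f_2$, with $n_\beta=\Lambda_1$, $\Lambda_2$ and
$\Lambda_1\pm\Lambda_2$. Let $\sigma_{i,j}\in\widehat M$ take the value
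$(-1)^i$ on $m_{2f_1}=\diag(-1,1,-1,1)$ and $(-1)^j$ on
$m_{2f_2}=\diag(1,-1,1,-1)$. It then takes the value $(-1)^{i+j}$ on
$m_{\alpha_\pm}=-1$.

The next table lists the four principal series $X_k=I(\sigma,\Lambda)$.
The column of $\beta$ shows $D_\beta|_G$ if $\beta\in R$, and a dash otherwise.
\[
\begin{array}{|c|c||c|c|c|c|}
\hline
k&\sigma&\alpha_-&\alpha_+&2f_1&2f_2\\\hline
10&\sigma_{\Lambda_1,\Lambda_2+1}&X_9&X_4&-&X_7+X_8\\
11&\sigma_{\Lambda_1+1,\Lambda_2}&X_9&X_4&X_5+X_6&-\\
4'&\sigma_{\Lambda_1+1,\Lambda_2+1}&-&-&X_{0'}+X_{1'}&X_{2'}+X_{3'}\\
0''&\sigma_{\Lambda_1,\Lambda_2}&-&-&-&-\\\hline
\end{array}
\]
This table also defines the standard modules induced from maximal parabolic
subgroups. For a short root, $L_\beta\cap G\simeq GL(2,\R)$, and the
restriction of $\delta_\beta$ is irreducible and independent of $\sigma$.
For a long root, $L_\beta\cap G\simeq SL(2,\R)\times\R^\times$, and the
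restriction is a sum of two modules exchanged by $x$. They have minimal
$SO(2)$-types $n_\beta+1$ and $-(n_\beta+1)$, and induce the two summands in the
table, in this order. The remaining standard modules are the discrete series
$\ov0,\ov1,\ov2,\ov3$, whose minimal $U(2)$-types are
\[
(\Lambda_1+1,-\Lambda_2),\quad(\Lambda_2,-\Lambda_1-1),\quad
(\Lambda_1+1,\Lambda_2+2),\quad(-\Lambda_2-2,-\Lambda_1-1).
\]
Again the KLV algorithm gives the composition factors.

\begin{theorem}[\cite{V-IC3}, \cite{Atlas}; see also \cite{Muic}]
\label{thm:KLV-Sp}
The modules $X_{0'}$, $X_{1'}$ and $X_{0''}$ are irreducible, and in the
Grothendieck group of $G$
\begin{gather*}
X_4=\ov0+\ov1+\ov4,\qquad X_5=\ov0+\ov2+\ov5,\qquad X_6=\ov1+\ov3+\ov6,\\
X_7=\ov0+\ov4+\ov5+\ov7,\qquad X_8=\ov1+\ov4+\ov6+\ov8,\\
X_9=\ov0+\ov1+\ov4+\ov5+\ov6+\ov9,\\
X_{10}=X_7+X_8+\ov9+\ov{10},\qquad X_{11}=X_9+\ov2+\ov3+\ov{11},\\
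X_{2'}=\ov{0'}+\ov{2'},\qquad X_{3'}=\ov{1'}+\ov{3'},\qquad
X_{4'}=X_{2'}+X_{3'}+\ov{4'}.
\end{gather*}
\end{theorem}

The element $x$ acts on $K\simeq U(2)$ by complex conjugation. From this and
the description above, it exchanges $\ov i$ and $\ov j$ for
\[
(i,j)=(0,1),\ (2,3),\ (5,6),\ (7,8),\ (0',1'),\ (2',3').
\]
We write $[i,j]$ for the irreducible $\wt G$-module which restricts to
$\ov i\oplus\ov j$. The other $\ov k$ are fixed by $x$, since their standard
modules extend to $\wt G$. When only one extension of $\ov k$ occurs in $I_C$,
we denote it by $\ov k$ as well.

\begin{lemma}\label{lem:mult one}
The $\wt G$-modules $I_C$ are multiplicity free. For $k=10$, both extensions of
$\ov4$ occur in $D_{2f_2}$.
\end{lemma}

\begin{proof}
Over $G$, the only repeated factor is $\ov4$ in $X_{10}$. It occurs twice, and
both copies are in $D_{2f_2}$. The operator equal to $1$ and $-1$ on the two
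summands of $\delta_{2f_2}|_{L_{2f_2}\cap G}$ is an isomorphism
$\delta_{2f_2}\simeq\delta_{2f_2}\otimes\chi$.
So $D_{2f_2}$ is invariant under tensoring with $\chi$, and it contains each
extension of $\ov4$ once.
\end{proof}

\section{The socle filtrations. $Sp(2,\R)$ case}\label{sec:socle-Sp}

The next theorem comprises the three results of \cite[Sections~16--18]{HTY}.

\begin{theorem}\label{thm:Sp}
Let $X_k=I(\sigma,\Lambda)$, $k=4',11,10$. If $\nu=w\Lambda$ appears in the
following table, the socle filtration of $I(w\sigma,\nu)$ is given by the last
column. The module $I(w\sigma,-\nu)$ has the same floors in the opposite order.
{\small
\[
\begin{array}{|c|c|c|c|}
\hline
k&\nu&S(C)&\text{floors}\\\hline
4'&(\Lambda_1,\Lambda_2),\ (\Lambda_2,\Lambda_1)&\emptyset&
\ov{4'}\on\ov{2'}\oplus\ov{3'}\on\ov{0'}\oplus\ov{1'}\\
&(\Lambda_2,-\Lambda_1),\ (-\Lambda_1,\Lambda_2)&2f_1&
\ov{0'}\oplus\ov{1'}\oplus\ov{4'}\on\ov{2'}\oplus\ov{3'}\\\hline
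11&(\Lambda_1,\pm\Lambda_2)&\emptyset&
\ov{11}\on\ov2\oplus\ov3\oplus\ov9\on\ov4\oplus\ov5\oplus\ov6\on\ov0\oplus\ov1\\
&(\Lambda_2,\Lambda_1)&\alpha_-&
\ov9\on\ov4\oplus\ov5\oplus\ov6\oplus\ov{11}\on\ov0\oplus\ov1\oplus\ov2\oplus\ov3\\
&(\Lambda_2,-\Lambda_1)&\alpha_-,2f_1&
\ov5\oplus\ov6\on\ov0\oplus\ov1\oplus\ov2\oplus\ov3\oplus\ov9\on\ov4\oplus\ov{11}\\\hline
10&(\Lambda_1,\Lambda_2)&\emptyset&
\ov{10}\on\ov7\oplus\ov8\oplus\ov9\on\ov4\oplus\ov4\oplus\ov5\oplus\ov6\on\ov0\oplus\ov1\\
&(\Lambda_2,\pm\Lambda_1)&\alpha_-&
\ov9\on\ov4\oplus\ov5\oplus\ov6\oplus\ov{10}\on\ov0\oplus\ov1\oplus\ov7\oplus\ov8\on\ov4\\
&(-\Lambda_1,\Lambda_2)&\alpha_-,\alpha_+&
\ov0\oplus\ov1\oplus\ov9\on\ov4\oplus\ov4\oplus\ov5\oplus\ov6\oplus\ov{10}\on\ov7\oplus\ov8\\\hline
\end{array}
\]
}%
Here $C=w^{-1}C_0$. For each $k$, these cases cover all eight elements of $W$.
\end{theorem}

We have $|R|\le3$, so by Lemma~\ref{lem:mult one} the results of
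Section~\ref{sec:walls} apply. We check (A), (B) and (C) in each case and then
read off the table. The sets $S(\pi)$ come from Theorem~\ref{thm:KLV-Sp}, and
they are displayed as in Section~\ref{sec:socle-SL}.

\subsection{The case $k=4'$}

The sets $S(\pi)$ form the grid
\[
\xymatrix{\ov{4'}\ar@{-}[r]^-{2f_2}&[2',3']\ar@{-}[r]^-{2f_1}&[0',1'].}
\]
Condition (C) is vacuous. Since $Q=\ov{4'}$ and $Q_{2f_2}=[2',3']$,
Corollary~\ref{cor:linked}(1) gives (B).

\subsection{The case $k=11$}\label{sub:11}

The sets $S(\pi)$ form the grid
\[
\xymatrix@R=16pt{
\ov{11}\ar@{-}[r]^-{\alpha_-}\ar@{-}[d]_{2f_1}&
\ov9\ar@{-}[r]^-{\alpha_+}\ar@{-}[d]^{2f_1}&
\ov4\ar@{-}[d]^{2f_1}\\
[2,3]\ar@{-}[r]_-{\alpha_-}&[5,6]\ar@{-}[r]_-{\alpha_+}&[0,1]}
\]
Again (C) is vacuous. Corollary~\ref{cor:linked}(1) accounts for all seven
edges. It links $Q=\ov{11}$ to $\ov9$ and $[2,3]$; $Q_{\alpha_-}=\ov9$ to $\ov4$
and $[5,6]$; $Q_{2f_1}=[5,6]$ to $[2,3]$ and $[0,1]$; and $Q_{\alpha_+}=\ov4$ to
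$[0,1]$. So (B) holds.

\subsection{The case $k=10$}

Let $\ov4_1$ be the extension of $\ov4$ which occurs in $D_{\alpha_-}$, and let
$\ov4_2$ be the other. The only extension of $\ov4$ in $D_{\alpha_+}$ is
$Q_{\alpha_+}$, and it is linked to $[0,1]$. If it were $\ov4_1$, we would have
$S(\ov4_1)=R=S([0,1])$, contrary to Corollary~\ref{cor:linked}(2).
Hence $Q_{\alpha_+}=\ov4_2$, and we obtain the grid
\[
\xymatrix@R=16pt{
\ov{10}\ar@{-}[r]^-{2f_2}\ar@{-}[d]_{\alpha_-}&
[7,8]\ar@{-}[r]^-{\alpha_+}\ar@{-}[d]^{\alpha_-}&
\ov4_2\ar@{-}[d]^{\alpha_-}\\
\ov9\ar@{-}[r]_-{2f_2}&{\ov4_1,\ [5,6]}\ar@{-}[r]_-{\alpha_+}&[0,1]}
\]
in which two factors share one vertex.
Corollary~\ref{cor:linked}(1) links $Q=\ov{10}$ to $\ov9$ and $[7,8]$;
$Q_{2f_2}=[7,8]$ to $\ov4_1$, $\ov4_2$ and $[5,6]$; $Q_{\alpha_-}=\ov9$ to
$\ov4_1$ and $[5,6]$; and $Q_{\alpha_+}=\ov4_2$ to $[0,1]$.
It remains to link $\ov4_1$ and $[5,6]$ to $[0,1]$, and to prove (C) for
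$\ov4_1$ and $[5,6]$.

These three factors lie in $D_{\alpha_-}$. Now
$L_{\alpha_-}=GL(2,\R)\times\langle x\rangle$, and $x$ acts trivially on
$\delta_{\alpha_-}$. So, if $\ell$ is the ray of $\alpha_-^\perp$ adjacent to
$C_0$, the $\wt G$-modules $D_\ell$ and $D_{-\ell}$ are the same for $k=10$ as
for $k=11$. By Lemma~\ref{lem:order}(1), the order among the three factors in
$I_{C_0}$ and in $I_{-C_0}$ is therefore the same for both values of $k$.

For $k=11$, Section~\ref{sub:11} and Corollary~\ref{cor:linked}(3) show that
$\ov4\succ[0,1]$ and $[5,6]\succ[0,1]$ in $I_{C_0}$, and that the opposite
relations hold in $I_{-C_0}$. This gives the two missing links.
Also, for $k=11$ the factors $\ov4$ and $[5,6]$ have different sets $S(\pi)$ and
the same value $d_{C_0}=2$. By Lemma~\ref{lem:key}(2) they are incomparable in
$I_{C_0}$. Hence $\ov4_1$ and $[5,6]$ are incomparable in $I_{C_0}$ for $k=10$.
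By Lemma~\ref{lem:key}(1) with $T=\emptyset$, they are incomparable in every
$I_C$. This proves (C).

\subsection{Proof of Theorem~\ref{thm:Sp}}

Proposition~\ref{prop:floors} now applies in all three cases. For
\[
w\Lambda=(\Lambda_1,\Lambda_2),\quad(\Lambda_2,\Lambda_1),\quad
(\Lambda_2,-\Lambda_1),\quad(-\Lambda_1,\Lambda_2),
\]
the sets $\{\beta\in\Sigma^+\mid w\beta<0\}$ are, respectively,
\[
\emptyset,\qquad\{\alpha_-\},\qquad\{\alpha_-,2f_1\},\qquad
\{\alpha_-,2f_1,\alpha_+\}.
\]
Replacing $w$ by $-w$ replaces this set by its complement and does not change
$w\sigma$. Intersecting with $R$ gives the third column of the table.
The last column lists the factors by increasing $|S(\pi)\sd S(C)|$ and restricts
them to $G$, as Section~\ref{sub:ext} permits.
Finally $d_{-C}=|R|-d_C$, so passing from $\nu$ to $-\nu$ reverses the floors.
\qed

\begin{remark}
The proof of Proposition~\ref{prop:floors} works equally well with ascending
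chains and minima of $d_C$. So for all the modules of Theorems~\ref{thm:SL} and
\ref{thm:Sp}, the radical filtration coincides with the socle filtration.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
H.~H. Andersen and N.~Lauritzen,
\emph{Twisted Verma modules},
Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003;
arXiv:math/0105012.

\bibitem{Atlas}
\emph{Atlas of Lie Groups and Representations},
software and tables, \texttt{www.liegroups.org}.

\bibitem{BW}
A.~Borel and N.~Wallach,
\emph{Continuous cohomology, discrete subgroups, and representations of
reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{CC}
L.~G. Casian and D.~H. Collingwood,
\emph{Weight filtrations for induced representations of real reductive Lie
groups}, Adv. Math. \textbf{73} (1989), 79--146.

\bibitem{C}
D.~H. Collingwood,
\emph{Representations of rank one Lie groups},
Research Notes in Math. 137, Pitman, 1985.

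\bibitem{HTY}
N.~Hashimoto, K.~Taniguchi and G.~Yamanaka,
\emph{The socle filtrations of principal series representations of $SL(3,\R)$
and $Sp(2,\R)$}, arXiv:1702.05836.

\bibitem{L}
R.~P. Langlands,
\emph{On the classification of irreducible representations of real algebraic
groups}, Math. Surveys Monogr. 31, Amer. Math. Soc., 1989, 101--170.

\bibitem{Luo}
C.~Luo,
\emph{Rodier type theorem for generalized principal series},
Math. Z. \textbf{299} (2021), 897--918.

\bibitem{Muic}
G.~Mui\'c,
\emph{Intertwining operators and composition series of generalized and
degenerate principal series for $Sp(4,\R)$},
Glas. Mat. \textbf{44} (2009), 349--399.

\bibitem{R}
F.~Rodier,
\emph{D\'ecomposition de la s\'erie principale des groupes r\'eductifs
$p$-adiques}, Lecture Notes in Math. 880, Springer, 1981, 408--424.

\bibitem{Sch}
G.~Schiffmann,
\emph{Int\'egrales d'entrelacement et fonctions de Whittaker},
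Bull. Soc. Math. France \textbf{99} (1971), 3--72.

\bibitem{SV}
B.~Speh and D.~A. Vogan, Jr.,
\emph{Reducibility of generalized principal series representations},
Acta Math. \textbf{145} (1980), 227--299.

\bibitem{T}
K.~Taniguchi,
\emph{On the self-adjoint properties of the standard Whittaker
$(\lie g,K)$-modules}, arXiv:2607.08245.

\bibitem{V-Green}
D.~A. Vogan, Jr.,
\emph{Representations of real reductive Lie groups},
Progr. Math. 15, Birkh\"auser, 1981.

\bibitem{V-IC3}
D.~A. Vogan, Jr.,
\emph{Irreducible characters of semisimple Lie groups III. Proof of
Kazhdan--Lusztig conjecture in the integral case},
Invent. Math. \textbf{71} (1983), 381--417.

\bibitem{Z}
Z.~Zhang,
\emph{Intertwining operator for $Sp(4,\R)$ and orthogonal polynomials},
arXiv:1909.01510.

\end{thebibliography}

\end{document}
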